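\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\X}{\bm X}
\newcommand{\Y}{\bm Y}
\newcommand{\Z}{\bm Z}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hhat}{\hat{\mathbb{H}}}
\newcommand{\Err}{\mathbb{E}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\nt}{{n_{\rm t}}}
\newcommand{\nr}{{n_{\rm r}}}
\newcommand{\SNR}{{\sf SNR}}
\newcommand{\ii}{{\sf i}}

\begin{document}

\title{A Counting Proof of the Pre-Log of Nearest Neighbor Decoding with Pilot-Aided Channel Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-coherent multiple-input multiple-output (MIMO) channels with stationary Gaussian fading of bandwidth $\lambda_D$. Asyhari, Koch and Guill\'en i F\`abregas proved that Gaussian codebooks, pilot-aided channel estimation and nearest neighbor decoding achieve the pre-log $\min(\nt,\nr)(1-\min(\nt,\nr)/L^*)$, where $\nt$ and $\nr$ count the transmit and receive antennas and $L^*=\lfloor 1/(2\lambda_D)\rfloor$. We give a short proof of this theorem that does not use the generalized mutual information. By the triangle inequality, a wrong codeword can be preferred only if it nearly coincides with the transmitted one at most time instants, and a Gilbert-type count shows that a random codebook is unlikely to contain such a codeword. The argument also covers inputs of bounded density, non-Gaussian fading and the multiple-access channel.
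\end{abstract}

\section{Introduction}

When the receiver of a MIMO Rayleigh-fading channel knows the fading, the capacity behaves like $\min(\nt,\nr)\log\SNR$ at high signal-to-noise ratio (SNR) \cite{foschini,telatar}. The coefficient of $\log\SNR$ is called the pre-log. A receiver without this knowledge can estimate the fading from pilot symbols and then search for the nearest codeword as though the estimate were exact. The pilots take up a known share of the time. The question is whether the imperfect estimate lowers the pre-log any further.

For block fading, the cost of pilots was analyzed by Hassibi and Hochwald \cite{hassibi}. For stationary Gaussian fading, Lapidoth \cite{lapidoth} found the capacity pre-log with one antenna at each end, Koch and Lapidoth \cite{kochMISO} found it with several transmit antennas, and Etkin and Tse \cite{etkin} bounded it from below for MIMO channels. Lapidoth and Shamai \cite{shamai} and Weingarten \emph{et al.} \cite{weingarten} evaluated the generalized mutual information (GMI) of nearest neighbor decoding when a fading estimate is supplied to the receiver. Lozano \cite{lozano} and Jindal and Lozano \cite{jindal} treated single-antenna channels in which the estimate is interpolated from pilots.

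Asyhari, Koch and Guill\'en i F\`abregas \cite{akg-isit,akg,akg-journal} showed that, for bandlimited MIMO fading, the time spent on pilots is the only loss in pre-log. Their proof, which we describe as it appears in \cite{akg}, adapts the GMI analysis of \cite{shamai,weingarten}. It determines the joint law of the estimates and their errors, uses weak mixing to show that certain subsampled processes are ergodic, and computes a limiting log moment-generating function. It then lets the estimation window grow, relying on a formula for the interpolation error from \cite{ohno} and on the Portmanteau lemma, and it ends with the expected log-determinant of a Wishart matrix.

In this work, we prove the same theorem, for the same codebooks, estimator and decoder, without any of these steps. The pre-log is insensitive to constant factors in the noise power, and it changes little if a small fraction of the time instants is disregarded. We may therefore disregard deep fades and analyze the decoder with the triangle inequality. An error then implies that two codewords lie within $O(1/\sqrt{\SNR})$ of each other at most instants. This event does not involve the channel, and the union bound disposes of it. Beyond elementary probability and analysis, we use only Fej\'er's theorem and the ergodic theorem. Unlike the GMI analysis, our argument is not meant to give good rates at finite SNR.

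Several of the ingredients are familiar. The closest argument known to us is due to Luzzi and Vehkalahti \cite{luzzi}, who, building on \cite{tavildar}, compare the noise with half the received minimum distance of algebraic lattice codes on coherent ergodic MIMO channels. The importance for fading channels of the number of positions in which codewords differ was stressed by Divsalar and Simon \cite{divsalar}, and our count is that of Gilbert's bound \cite{gilbert}. Comparing the estimation error with $1/\SNR$, and setting aside the event that the transmitted codeword has a large metric, are taken from \cite{shamai,akg}. Our bound on the interpolation error is a noisy form of the sampling theorem for stationary processes; see Lloyd \cite{lloyd}.

Section~\ref{sec:model} sets up the channel and the scheme. Sections~\ref{sec:prelog} and~\ref{sec:mac} state the theorems for the point-to-point channel and for the multiple-access channel (MAC). They are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and Section~\ref{sec:conclusion} concludes.

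\section{System Model and Transmission Scheme}
\label{sec:model}

The channel and the scheme are those of \cite{akg}. At time $k\in\mathbb{Z}$, the input $\bm x_k\in\mathbb{C}^{\nt}$ produces the output
\begin{equation}
\Y_k=\sqrt{\rho}\,\HH_k\bm x_k+\Z_k\in\mathbb{C}^{\nr} \label{eq:channel}
\end{equation}
where $\rho\triangleq\SNR/\nt$. The noise vectors $\Z_k$ are independent and identically distributed (i.i.d.) standard complex-Gaussian vectors. The fading $\{\HH_k\}$ is stationary and ergodic. Its entries $\{H_k(r,t)\}$ are independent, zero-mean, unit-variance complex-Gaussian processes with
\begin{equation}
\Ex\left[H_{k+j}(r,t)H_k^*(r,t)\right]=\int_{-1/2}^{1/2}e^{\ii2\pi j\lambda}f_H(\lambda)\,d\lambda \label{eq:psd}
\end{equation}
where the spectral density $f_H$ vanishes for $|\lambda|>\lambda_D$, and $0<\lambda_D<1/2$. The fading, the noise and the codebook are independent.

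Time is divided into frames of length $L>\nt$, frame $j$ consisting of the instants $jL,\dots,jL+L-1$. Each frame begins with $\nt$ pilots, namely the standard basis vectors $\bm p_1,\dots,\bm p_\nt$ of $\mathbb{C}^{\nt}$. The remaining instants of frames $0,\dots,N-1$ carry data. They form the set
\begin{equation}
\D\triangleq\{jL+\ell\colon 0\le j<N,\ \nt\le\ell<L\}
\end{equation}
of size $n=N(L-\nt)$. Pilots are sent in frames $-T+1,\dots,N+T-1$, so that every data instant has $T$ groups of pilots on either side. Let $\mathcal{P}$ be the set of pilot instants. The transmission lasts $n'=(N+2T-2)L+\nt$ instants, and for fixed $T$
\begin{equation}
\lim_{N\to\infty}\frac{n}{n'}=1-\frac{\nt}{L}. \label{eq:fraction}
\end{equation}
A message $m\in\mathcal{M}$ is sent as the codeword $\{\X_k(m),k\in\D\}$. All vectors $\X_k(m)$ of the codebook are i.i.d.\ standard complex-Gaussian.

For $k\in\D$, the receiver forms the estimate
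\begin{equation}
\hat H_k(r,t)=\sum_{k'\in\mathcal{P}\colon|k'-k|\le TL}a_{k,k'}(r,t)\,Y_{k'}(r) \label{eq:estimator}
\end{equation}
with the coefficients of least mean-squared error. These are unique, since the noise makes the covariance matrix of the observations nonsingular. By stationarity, they do not change when $k$ and $k'$ are both shifted by $L$. We write $\Hhat_k$ for the matrix of estimates and $\Err_k\triangleq\HH_k-\Hhat_k$ for its error. Both are functions of the fading and the noise alone. The nearest neighbor decoder outputs a message that minimizes
\begin{equation}
D(m)\triangleq\sum_{k\in\D}\bigl\|\Y_k-\sqrt{\rho}\,\Hhat_k\X_k(m)\bigr\|^2. \label{eq:metric}
\end{equation}

As in \cite[Sec.~V-B]{akg}, a transmitter with more than $\nr$ antennas runs the scheme on $\nr$ of them and leaves the others silent.

\section{The Pre-Log}
\label{sec:prelog}

We call a rate $R$ achievable if there are $L$ and $T$ such that, with $|\mathcal{M}|=\lfloor e^{n'R}\rfloor$, the error probability $\bar P_e$ averaged over the codebook vanishes as $N\to\infty$ at fixed SNR. Thus pilots and idle instants are charged to the rate. With $R^*(\SNR)$ the supremum of achievable rates, the pre-log is
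\begin{equation}
\Pi_{R^*}\triangleq\limsup_{\SNR\to\infty}\frac{R^*(\SNR)}{\log\SNR}.
\end{equation}

\begin{theorem}[{\cite[Th.~1]{akg}}]
\label{th:mimo}
On the channel \eqref{eq:channel}, the scheme of Section~\ref{sec:model} satisfies
\begin{equation}
\Pi_{R^*}\ge\min(\nt,\nr)\left(1-\frac{\min(\nt,\nr)}{L^*}\right),\qquad L^*\triangleq\left\lfloor\frac{1}{2\lambda_D}\right\rfloor. \label{eq:main}
\end{equation}
\end{theorem}
\begin{proof}
The proof is given in Section~\ref{sec:proof1}.
\end{proof}

\begin{remark}
\label{rem:general}
The bound \eqref{eq:main} also holds for i.i.d.\ inputs with a bounded density and the same power constraint, and hence for the peak-limited inputs of \cite[Remark~1]{akg}. Moreover, the fading need not be Gaussian, provided that the columns of $\HH_0$ belonging to the active antennas are almost surely linearly independent. We verify both claims in Section~\ref{sec:note}.
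\end{remark}

Suppose that $1/(2\lambda_D)$ is an integer and $f_H$ is positive on its band. As pointed out in \cite{akg}, the bound \eqref{eq:main} then equals the capacity pre-log found in \cite{kochMISO} for $\nr=1$, and it equals the lower bound of \cite{etkin} in general.

\section{Fading Multiple-Access Channels}
\label{sec:mac}

Now let two users, with $n_{{\rm t},1}$ and $n_{{\rm t},2}$ antennas, share the channel
\begin{equation}
\Y_k=\sqrt{\SNR}\,\HH_{1,k}\bm x_{1,k}+\sqrt{\SNR}\,\HH_{2,k}\bm x_{2,k}+\Z_k \label{eq:mac}
\end{equation}
where $\HH_k=[\HH_{1,k},\HH_{2,k}]$ and $\Z_k$ are as in Section~\ref{sec:model}. Stacking the two inputs turns \eqref{eq:mac} into \eqref{eq:channel} with $\rho=\SNR$ and $\nt=n_{{\rm t},1}+n_{{\rm t},2}$.

The joint-transmission scheme of \cite{akg} uses the pilots and the estimator of Section~\ref{sec:model} on all $\nt$ antennas, even if $\nt>\nr$. User $s$ has an independent Gaussian codebook with $\lfloor e^{n'R_s}\rfloor$ codewords, and the decoder minimizes \eqref{eq:metric} over stacked pairs of codewords. The pre-log region is the closure of the set of pairs $(\Pi_1,\Pi_2)$ for which the rates $R_s=\Pi_s\log\SNR$ are achievable at all sufficiently high SNRs.

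\begin{theorem}[{\cite[Th.~2]{akg}}]
\label{th:mac}
The pre-log region of the joint-transmission scheme contains every nonnegative pair $(\Pi_1,\Pi_2)$ such that
\begin{equation}
\sum_{s\in\mathcal{S}}\Pi_s<\min\Bigl(\nr,\sum_{s\in\mathcal{S}}n_{{\rm t},s}\Bigr)\left(1-\frac{n_{{\rm t},1}+n_{{\rm t},2}}{L^*}\right),\qquad\mathcal{S}=\{1\},\{2\},\{1,2\}. \label{eq:region}
\end{equation}
\end{theorem}
\begin{proof}
The proof is given in Section~\ref{sec:proof2}.
\end{proof}

\section{Proof of Theorem~\ref{th:mimo}}
\label{sec:proof1}

We bound the interpolation error, deduce what a decoding error would require of the codebook, and count. From now on, $\nt$ is the number of active antennas, and $\rho$ remains a constant multiple of $\SNR$. We take $L=L^*$ and assume that $L>\nt$, since otherwise there is nothing to prove. Although $\nt\le\nr$ here, the three lemmas below do not assume this, so they will also serve for the MAC.

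\subsection{Linear Interpolator}

The optimal coefficients in \eqref{eq:estimator} need not be computed. It is enough to exhibit good ones.

\begin{lemma}
\label{lem:interp}
For every $\rho>0$ there is a $T$ such that $\Ex\bigl[|H_k(r,t)-\hat H_k(r,t)|^2\bigr]\le2/\rho$ for all $r$, $t$ and all data instants $k$.
\end{lemma}
\begin{proof}
Let $k-d$, with $0<d<L$, be the last instant before $k$ at which $\bm p_t$ is sent. Extend $e^{\ii2\pi d\lambda}$ from $[-\frac1{2L},\frac1{2L})$ to a function of period $1/L$, and let
\begin{equation}
q_T(\lambda)=\sum_{|j|<T}b_je^{\ii2\pi jL\lambda}
\end{equation}
be its Fej\'er mean. By Fej\'er's theorem \cite[Sec.~I.3]{katznelson}, the Fej\'er means of a periodic function of modulus at most one have modulus at most one and converge to it at every point of continuity. Hence $|q_T|\le1$, and $q_T(\lambda)\to e^{\ii2\pi d\lambda}$ for $|\lambda|<\frac1{2L}$.

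The estimate $\rho^{-1/2}\sum_{|j|<T}b_jY_{k-d+jL}(r)$ has the form \eqref{eq:estimator}. By \eqref{eq:psd}, its mean-squared error is
\begin{equation}
\int_{-\lambda_D}^{\lambda_D}\bigl|e^{\ii2\pi d\lambda}-q_T(\lambda)\bigr|^2f_H(\lambda)\,d\lambda+\frac1\rho\sum_{|j|<T}|b_j|^2.
\end{equation}
The second term is at most $1/\rho$ by Parseval's identity. Since $\lambda_D\le\frac1{2L}$, the first term tends to zero by dominated convergence. For large $T$ it is thus at most $1/\rho$ for each of the finitely many $d$.
\end{proof}

For each $\rho$ we fix such a $T$. It does not depend on $N$.

\subsection{Achievable Rates and Pre-Logs}

By symmetry, we may assume that message $1$ is sent, and we write $\X_k\triangleq\X_k(1)$. Fix $0<\delta<1/2$ and a nonempty set $\J$ of at most $\nr$ transmit antennas. For an $\nr\times\nt$ matrix $\mathsf{A}$, let
\begin{equation}
\sigma(\mathsf{A})\triangleq\min\bigl\{\|\mathsf{A}\bm u\|\colon\|\bm u\|=1,\ \bm u\text{ is supported on }\J\bigr\}.
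\end{equation}
For Theorem~\ref{th:mimo}, $\J$ will consist of all active antennas, so that $\sigma$ is the smallest singular value.

\subsubsection{A Typical Event}
We first show that the transmitted codeword has a bounded metric per symbol and that deep fades are rare.

\begin{lemma}
\label{lem:typical}
There are constants $c,\eta>0$, independent of $\rho$, such that for every sufficiently large $\rho$ the event
\begin{equation}
\mathcal{T}\triangleq\Bigl\{D(1)\le cn,\ \text{ and }\ \sigma(\Hhat_k)<\eta\text{ for at most $\delta n$ instants }k\in\D\Bigr\}
\end{equation}
has probability tending to one as $N\to\infty$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:interp} gives $\Ex[\|\Err_k\|_F^2]\le2\nr\nt/\rho$, where $\|\cdot\|_F$ is the Frobenius norm. The $k$-th term of $D(1)$ is $\|\Z_k+\sqrt\rho\,\Err_k\X_k\|^2$. Since $\Err_k$ and $\X_k$ are independent,
\begin{equation}
\Ex\bigl[\|\Z_k+\sqrt\rho\,\Err_k\X_k\|^2\bigr]\le2\nr+2\rho\,\Ex\bigl[\|\Err_k\|_F^2\bigr]\Ex\bigl[\|\X_k\|^2\bigr]\le6\nr\nt^2. \label{eq:mean1}
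\end{equation}
Because $|\J|\le\nr$, we have $\sigma(\HH_0)>0$ almost surely. Choose $\eta>0$ with $\Pr\{\sigma(\HH_0)<2\eta\}<\delta/L$. From $\sigma(\Hhat_k)\ge\sigma(\HH_k)-\|\Err_k\|_F$ and Markov's inequality, we obtain for large $\rho$
\begin{equation}
\Pr\{\sigma(\Hhat_k)<\eta\}\le\Pr\{\sigma(\HH_0)<2\eta\}+\frac{2\nr\nt}{\rho\eta^2}<\frac\delta L. \label{eq:mean2}
\end{equation}

It remains to pass from means to time averages. Extend $\{\X_k\}$ to an i.i.d.\ sequence indexed by $\mathbb{Z}$. The process $V=\{(\HH_k,\Z_k,\X_k)\}$ consists of an ergodic process and an independent i.i.d.\ process, so it is ergodic under the unit shift $\tau$.\footnote{To check this standard fact, let $A,A'$ be events determined by the fading, and let $B,B'$ be determined by finitely many of the pairs $(\Z_k,\X_k)$. For large $i$, the probability of $A\cap B\cap\tau^{-i}(A'\cap B')$ is $\Pr(A\cap\tau^{-i}A')\Pr(B)\Pr(B')$, whose Ces\`aro limit is $\Pr(A\cap B)\Pr(A'\cap B')$. This property on a generating semi-algebra is equivalent to ergodicity \cite[Th.~1.17]{walters}.} Let $g_k$ denote either the $k$-th term of $D(1)$ or the indicator of $\{\sigma(\Hhat_k)<\eta\}$, and put $G(V)\triangleq\sum_{\ell=\nt}^{L-1}g_\ell$. Since $G$ is nonnegative,
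\begin{equation}
\sum_{k\in\D}g_k=\sum_{j=0}^{N-1}G(\tau^{jL}V)\le\sum_{i=0}^{NL-1}G(\tau^iV). \label{eq:fill}
\end{equation}
By the ergodic theorem \cite[Th.~1.14]{walters}, the last sum divided by $NL$ converges almost surely to $\Ex[G(V)]$. As $n=N(L-\nt)$, it follows that
\begin{equation}
\limsup_{N\to\infty}\frac1n\sum_{k\in\D}g_k\le L\max_{\nt\le\ell<L}\Ex[g_\ell]\qquad\text{almost surely.}
\end{equation}
In view of \eqref{eq:mean1} and \eqref{eq:mean2}, the lemma holds with $c=7L\nr\nt^2$.
\end{proof}

Adding the missing shifts in \eqref{eq:fill} costs a factor of $L$, which will not affect the pre-log. In return, we never need a subsampled process to be ergodic.

\subsubsection{The Error Event}
Define $\Delta>0$ by
\begin{equation}
\Delta^2\triangleq\frac{4c}{\delta\eta^2\rho} \label{eq:Delta}
\end{equation}
and let $\rho$ be so large that Lemma~\ref{lem:typical} applies and $\Delta\le1/2$.

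\begin{lemma}
\label{lem:error}
Suppose that $\mathcal{T}$ occurs and that a codeword $\{\X'_k\}$ has metric $D'\le D(1)$. Then there is a set $\G\subseteq\D$ with $|\G|\ge(1-2\delta)n$ such that
\begin{equation}
\sigma(\Hhat_k)\ge\eta\quad\text{and}\quad\bigl\|\Hhat_k(\X'_k-\X_k)\bigr\|\le\eta\Delta,\qquad k\in\G. \label{eq:close}
\end{equation}
\end{lemma}
\begin{proof}
The triangle inequality in $\mathbb{C}^{n\nr}$ gives
\begin{equation}
\sum_{k\in\D}\bigl\|\Hhat_k(\X'_k-\X_k)\bigr\|^2\le\frac{\bigl(\sqrt{D'}+\sqrt{D(1)}\bigr)^2}{\rho}\le\frac{4cn}{\rho}=\delta n\,(\eta\Delta)^2.
\end{equation}
So the second condition in \eqref{eq:close} fails for at most $\delta n$ instants. On $\mathcal{T}$, the same is true of the first.
\end{proof}

\subsubsection{The Pre-Log}
Let $\J$ consist of all $\nt\le\nr$ active antennas. Then \eqref{eq:close} implies
\begin{equation}
\|\X'_k-\X_k\|\le\Delta,\qquad k\in\G \label{eq:codebook}
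\end{equation}
which is a condition on the codebook alone. The standard Gaussian density on $\mathbb{C}^{\nt}$ is at most $\pi^{-\nt}$, and a ball of radius $\Delta$ has volume at most $(\pi\Delta^2)^{\nt}$. For a given wrong message and a given set $\G$, the probability of \eqref{eq:codebook} is therefore at most $\Delta^{2\nt|\G|}$. There are fewer than $e^{n'R}$ wrong messages and at most $2^n$ sets $\G$, so
\begin{equation}
\bar P_e\le\Pr(\mathcal{T}^c)+e^{n'R}\,2^n\,\Delta^{2\nt(1-2\delta)n}. \label{eq:union}
\end{equation}
By Lemma~\ref{lem:typical}, \eqref{eq:fraction} and \eqref{eq:Delta}, this vanishes as $N\to\infty$ whenever
\begin{equation}
R<\left(1-\frac\nt L\right)\left((1-2\delta)\,\nt\log\frac{\delta\eta^2\rho}{4c}-\log2\right). \label{eq:rate}
\end{equation}
Since $c$ and $\eta$ do not depend on $\rho$, we conclude that
\begin{equation}
\liminf_{\SNR\to\infty}\frac{R^*(\SNR)}{\log\SNR}\ge(1-2\delta)\,\nt\left(1-\frac{\nt}{L^*}\right).
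\end{equation}
Letting $\delta$ tend to zero proves Theorem~\ref{th:mimo}.\hfill$\square$

\subsection{A Note on Input and Fading Distributions}
\label{sec:note}

The input distribution entered the proof twice: through its second moment in \eqref{eq:mean1}, and through the maximum of its density in \eqref{eq:union}. Suppose only that the codebook vectors are i.i.d.\ with $\Ex[\|\X_k\|^2]\le\nt$ and with a density bounded by $K\pi^{-\nt}$, where $K\ge1$. Then the last term of \eqref{eq:union} grows by a factor of at most $K^n$, and the bound in \eqref{eq:rate} decreases by at most $\log K$. The pre-log is unchanged if $\log K=o(\log\SNR)$. The Gaussian envelope on the density assumed in \cite[Sec.~V-C]{akg} is not needed.

That the fading is Gaussian was used only to ensure that $\sigma(\HH_0)>0$ almost surely. This establishes Remark~\ref{rem:general}. For single-antenna channels, a related statement about the capacity pre-log under non-Gaussian fading is due to Koch and Lapidoth \cite{kochWorst}.

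\section{Proof of Theorem~\ref{th:mac}}
\label{sec:proof2}

We work with the stacked channel, so $\nt=n_{{\rm t},1}+n_{{\rm t},2}$ and $\rho=\SNR$. We again take $L=L^*$ and may assume that $L>\nt$. Let the pair $(1,1)$ be sent, and write $\{\X_k\}$ for its stacked codeword and $D(1)$ for its metric. For each nonempty $\mathcal{S}\subseteq\{1,2\}$, we bound the probability $\bar P_{e,\mathcal{S}}$ that exactly the users in $\mathcal{S}$ are decoded wrongly.

Let $\J$ consist of $\min(\nr,\sum_{s\in\mathcal{S}}n_{{\rm t},s})$ antennas belonging to these users, and take $\mathcal{T}$, $\eta$ and $\Delta$ as in Section~\ref{sec:proof1}. Fix a set $\G\subseteq\D$ and a message pair that is wrong exactly in $\mathcal{S}$, with stacked codeword $\{\X'_k\}$. Condition on the fading, the noise, $\{\X_k\}$ and the entries of $\{\X'_k\}$ outside $\J$. The entries in $\J$ belong to codewords that were not sent, so they remain i.i.d.\ standard Gaussian.

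If two values of $\X'_k$ satisfy \eqref{eq:close}, then their difference $\bm u$ is supported on $\J$, and
\begin{equation}
\eta\|\bm u\|\le\|\Hhat_k\bm u\|\le2\eta\Delta.
\end{equation}
Thus, at each $k\in\G$, condition \eqref{eq:close} confines the entries in $\J$ to a ball of radius $2\Delta$, and its probability over all of $\G$ is at most $(2\Delta)^{2|\J||\G|}$. Lemma~\ref{lem:error} and the union bound give
\begin{equation}
\bar P_{e,\mathcal{S}}\le\Pr(\mathcal{T}^c)+e^{n'\sum_{s\in\mathcal{S}}R_s}\,2^n\,(2\Delta)^{2|\J|(1-2\delta)n}.
\end{equation}
This vanishes as $N\to\infty$ if
\begin{equation}
\sum_{s\in\mathcal{S}}R_s<\left(1-\frac\nt L\right)\left((1-2\delta)\,|\J|\log\frac{\delta\eta^2\,\SNR}{16c}-\log2\right). \label{eq:macrate}
\end{equation}
Given a pair satisfying \eqref{eq:region}, choose $\delta$ so small that the three inequalities still hold when their right-hand sides are multiplied by $1-2\delta$. At all sufficiently high SNRs, the rates $R_s=\Pi_s\log\SNR$ then satisfy \eqref{eq:macrate} for all three sets $\mathcal{S}$, and the total error probability vanishes.\hfill$\square$

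\section{Conclusion}
\label{sec:conclusion}

We have derived the achievable pre-logs of \cite{akg} from three facts. Pilots sent at the Nyquist rate keep the effect of the estimation error at the level of the noise. Deep fades occupy a small fraction of the time. Independent codewords are rarely close at most instants. None of these facts is needed with a sharp constant, which is why the GMI can be avoided. The GMI analysis of \cite{akg} remains the appropriate tool for finer questions: it yields rates within an additive constant of the pre-log times $\log\SNR$, whereas \eqref{eq:rate} yields them within $o(\log\SNR)$.

\end{document}
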